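# Cremer points, complex saddles and ε-neighborhoods of their orbits

Claude

*Autonomous unpublished manuscript*

## Summary

We consider germs of holomorphic diffeomorphisms whose linear part is an irrational rotation, with no assumption on the rotation number. We show that one orbit decides whether such a germ is linearizable, and we find the exact threshold. Take any point, other than the fixed point, of a small invariant continuum containing the fixed point. The germ is linearizable if and only if the $\varepsilon$-neighborhood of the orbit of this point has area $O(1/\log(1/\varepsilon))$. No function of larger order can replace $1/\log(1/\varepsilon)$.

In particular, such an orbit has box dimension $1$ in the linearizable case and upper box dimension $2$ otherwise. A local version of the estimate shows that every hedgehog has packing dimension $2$.

We then compute the dimension of the leaves at a complex saddle in $\mathbb C^2$. For resonant saddles, this proves a conjecture of Resman.

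**Keywords:** $\varepsilon$-neighborhoods, box dimension, packing dimension, linearization, Cremer points, hedgehogs, complex saddles, holonomy maps.

## 1. Introduction

### 1.1. Motivation

The thesis of Resman [R] asks how much of a germ $f:(\mathbb C,0)\to(\mathbb C,0)$ can be recovered from the $\varepsilon$-neighborhoods of one orbit. It treats hyperbolic and parabolic germs, and recovers the formal class of the latter. Analytic invariants of parabolic germs were later read from orbits in [KMRR]. The corresponding theory for real saddles and polycycles was developed in [CHR].

We solve two problems left open in [R].

1. *Irrational rotations* [R, Proposition 3.1 and Chapter 5]. If a germ with an irrational rotation as linear part is linearizable, its orbits have box dimension $1$. Does the converse hold? Can linearizability be seen from an orbit?
2. *Complex saddles* [R, Subsection 3.4.4]. It was conjectured that the leaves of a resonant saddle with ratio $p/q$ have box dimension $2$ in the linearizable case, and $3-1/(k\max(p,q)+1)$ otherwise. Here $k$ is the first formal invariant.

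The first problem cannot be approached by asymptotic expansions, since all these germs are formally linearizable. Their recurrent dynamics is described by the invariant continua of Pérez-Marco [PM1], called hedgehogs. The size of a hedgehog varies. Biswas constructed hedgehogs of Hausdorff dimension $1$ [B1] and of positive area [B2]. Cheraghi, DeZotti and Yang [CDY] obtained Hausdorff dimension $2$ for the postcritical sets of quadratic polynomials and related maps, for non-Herman rotation numbers of high type.

By [B1], the Hausdorff dimension of an orbit closure does not detect linearizability. We show that the $\varepsilon$-neighborhoods do, for every germ.

### 1.2. Overview of the paper

**Section 2** states the results on germs and proves the lower bounds. We use the quasi-invariant curves of Pérez-Marco, and his method of applying the maximum principle inside them [PM2, PM3]. The new step is to uniformize the interior of such a curve. Its Green function is almost invariant, and in the resulting flat coordinate an orbit fills a whole annulus, up to a bounded distance.

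**Section 3** proves that the threshold is optimal. The construction is a form of Yoccoz's inverse renormalization [Y1]. As in [B1], the hedgehog is enclosed in thinner and thinner domains, but here its size has to be controlled at every scale.

**Section 4** treats complex saddles.

### 1.3. Main definitions and notations

We write $D_r=\{|z|<r\}$. For a bounded set $E$, let $E_\varepsilon$ be its $\varepsilon$-neighborhood and $N(E,\varepsilon)$ the least number of $\varepsilon$-balls covering it. Area is denoted by $A$. The notation $x\lesssim y$ means $x\le Cy$, and $x\simeq y$ means $x\lesssim y\lesssim x$. In the plane, $A(E_\varepsilon)\simeq\varepsilon^2N(E,\varepsilon)$.

The upper and lower *box dimensions* are the upper and lower limits of $\log N(E,\varepsilon)/\log(1/\varepsilon)$. They are the same for $E$ and $\overline E$. The *packing dimension* $\dim_PE$ is the infimum of $\sup_i\overline{\dim}_BE_i$ over countable covers of $E$. By Baire's theorem, a locally compact set has packing dimension $d$ if all its nonempty relatively open subsets have upper box dimension $d$; see [F].

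An *irrational germ* is a holomorphic germ
$$f(z)=\lambda z+O(z^2),\qquad \lambda=e^{2\pi i\alpha},\quad \alpha\in\mathbb R\setminus\mathbb Q.$$
It is a *Cremer germ* if it is not analytically linearizable. It has *small cycles* if every neighborhood of $0$ contains a periodic orbit other than $\{0\}$. The orbit of $z$ is $S^f(z)=\{f^j(z):j\ge0\}$.

A Jordan domain $U\ni0$ is *admissible* if $f$ and $f^{-1}$ are univalent near $\overline U$. A *Siegel compactum* in $\overline U$ is a continuum $K\subset\overline U$ with connected complement, such that $0\in K\ne\{0\}$ and $f(K)=K$.

**Theorem** (Pérez-Marco, [PM1, Theorems 1 and 2]). *The closure of every admissible domain contains a Siegel compactum. If $K$ is a Siegel compactum and $h$ maps the exterior of the unit disc conformally onto $\mathbb C\setminus K$, fixing $\infty$, then $h^{-1}\circ f\circ h$ extends to an analytic circle diffeomorphism with rotation number $\alpha$.*

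The germ is linearizable if and only if $0\in\operatorname{int}K$. In that case the *core* $K_0$ is the closure of the component of $\operatorname{int}K$ containing $0$. Otherwise we put $K_0=\{0\}$. We call $K$ a *hedgehog* if $K\ne K_0$.

The convergents $p_n/q_n$ of $\alpha$ satisfy
$$\frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}},\qquad \operatorname{dist}(j\alpha,\mathbb Z)>\frac1{2q_n}\quad(0<j<q_n).\tag{1.1}$$
By Brjuno's theorem [Br], a Cremer germ has $\sum q_n^{-1}\log q_{n+1}=\infty$. Since $\sum q_n^{-1/2}<\infty$, it follows that
$$\log q_{n+1}\ge\sqrt{q_n}\quad\text{for infinitely many }n.\tag{1.2}$$

## 2. Reading linearizability from one orbit

### 2.1. Main results

**Theorem 2.1** (ε-neighborhoods of orbits of Cremer germs). *Let $f$ be a Cremer germ and $U$ an admissible domain. Suppose that the orbit of $z\ne0$ stays in $\overline U$ and accumulates at $0$. This holds for every point $z\neq0$ of a hedgehog in $\overline U$. Then*
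$$\limsup_{\varepsilon\to0}A\big(S^f(z)_\varepsilon\big)\log\frac1\varepsilon=\infty.$$
*If $f$ has no small cycles, the same holds with $\log^\eta(1/\varepsilon)$ in place of $\log(1/\varepsilon)$, for every $\eta>0$.*

**Corollary 2.1** (Linearizability criterion). *Let $K$ be a sufficiently small Siegel compactum of an irrational germ $f$, and let $z\in K\setminus\{0\}$. The following are equivalent:*

1. *$f$ is analytically linearizable;*
2. *$\dim_BS^f(z)=1$;*
3. *$\overline{\dim}_BS^f(z)<2$;*
4. *$A(S^f(z)_\varepsilon)=O\big(1/\log(1/\varepsilon)\big)$.*

Indeed, under 1 the orbit is dense in an analytic circle, which gives 2. The implications $2\Rightarrow3\Rightarrow4$ are immediate, and $4\Rightarrow1$ is Theorem 2.1.

An orbit is almost as large near each of its own points. This remains true for linearizable germs, outside the core.

**Theorem 2.2** (Local estimate and packing dimension). *Let $K$ be a hedgehog of an irrational germ, $z\in K\setminus K_0$, and $B$ a disc centered at $z$. For every $\eta>0$,*
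$$\limsup_{\varepsilon\to0}A\big((S^f(z)\cap B)_\varepsilon\big)\log^{1+\eta}\frac1\varepsilon=\infty.$$
*Consequently, $\dim_P\overline{S^f(z)}=\dim_PK=2$.*

**Theorem 2.3** (Optimality of the threshold). *Let $\omega(\varepsilon)\to\infty$ as $\varepsilon\to0$. There is a Cremer germ, with $D_1$ admissible, such that every hedgehog $K\subset\overline D_1$ satisfies*
$$A(K_\varepsilon)\le\frac{\omega(\varepsilon)}{\log(1/\varepsilon)}\quad\text{for all small }\varepsilon,\qquad \underline{\dim}_BK=1.$$

Thus the upper limit in Theorem 2.1 cannot be replaced by a limit, and the box dimension of an orbit need not exist.

### 2.2. A flat coordinate around a Siegel compactum

Fix a Siegel compactum $K$. We write $q=q_n$ and $Q=q_{n+1}$, with $n$ large. Constants do not depend on $n$, and $o(1)$ refers to $n\to\infty$.

Given a Jordan domain $\Omega_n\supset K$, let $\psi_n:D_1\to\Omega_n$ be conformal with $\psi_n(0)=0$. Put
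$$\Psi(\xi)=\psi_n(e^{2\pi i\xi/Q}),\qquad\rho=|\Psi'|.$$
This identifies $\Omega_n\setminus\{0\}$ with the half-cylinder $\{\operatorname{Im}\xi>0\}/Q\mathbb Z$. We call $y=\operatorname{Im}\xi$ the *height*, and put $y(0)=\infty$. The words *flat*, *horizontal* and *vertical* refer to $\xi$.

**Proposition 2.1** (Dynamics in the flat coordinate). *There are constants $0<c<1<C$ and Jordan domains $\Omega_n\supset K$, eventually contained in any neighborhood of $K$, with the following properties.*

*(a) We have $y\ge c$ on $K$, and $\sup_{y\ge c}\rho=o(1)$.*

*(b) Let $z\ne0$ belong to $K$ or have height at least $C$. For $|j|\le Q$, the point $f^j(z)$ is defined, has height at least $c$, and $|y(f^j(z))-y(z)|\le C$. Every point of the horizontal circle through $z$ is within flat distance $C$ of some $f^j(z)$, $0\le j<Q$.*

*(c) For $y\ge C$ and $0\le j\le Q$, we have $f^j(\Psi(\xi))=\Psi(\xi+v_j(\xi))$, where*
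$$v_j\equiv Qj\alpha+O(\log Q)\pmod Q,\qquad \tfrac14\le|v_q|\le2.$$

The proof is in Subsection 2.4.

The map $\Psi$ is bounded, omits $0$, and is injective on the disc of radius $\frac12\min(y,Q)$ about $\xi$. By Koebe's theorems, $\rho$ changes by a bounded factor over bounded distances in the metric $|d\xi|/\min(y,Q)$, and
$$\rho\lesssim\frac{|\Psi|}{\min(y,Q)},\qquad |\Psi|\simeq Q\rho\simeq|\psi_n'(0)|e^{-2\pi y/Q}\quad\text{for }y\ge Q.\tag{2.1}$$
Every limit of $\psi_n$ is either $0$ or a univalent map into $K$. Therefore
$$\psi_n(\overline D_r)\text{ lies within }o(1)\text{ of }K_0,\quad\text{for each }r<1.\tag{2.2}$$

**Lemma 2.1** (An orbit fills an annulus). *Let $z\in K\setminus\{0\}$ and $z'\in\overline{S^f(z)}$. If $\operatorname{Im}\xi$ lies between $y(z)$ and $y(z')$, then $\operatorname{dist}(\Psi(\xi),S^f(z))\lesssim\rho(\xi)$.*

*Proof.* The heights of consecutive orbit points differ by at most $C$. Hence some orbit point has height within $C+1$ of $\operatorname{Im}\xi$. By (b), one of its iterates is at bounded flat distance from $\xi$. Both heights are at least $c$, so Koebe's theorem applies. ∎

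**Lemma 2.2** (Length and area). *Let $\gamma$ be a vertical segment between heights $y_1<y_2\le Q$, and let $l$ be the length of $\Psi(\gamma)$. For $0<\kappa\le\frac14$, put*
$$\gamma^\kappa=\{\xi+t:\ \xi\in\gamma,\ t\in\mathbb R,\ |t|\le\kappa\operatorname{Im}\xi\}.$$
*Then $A(\Psi(\gamma^\kappa))\gtrsim\kappa l^2/\log(y_2/y_1)$.*

*Proof.* The area is comparable to $\kappa\int_\gamma\rho^2y\,dy$, and $l^2\le\int_\gamma\rho^2y\,dy\cdot\int_\gamma dy/y$. ∎

For Cremer germs, the next lemma also follows from [PM3].

**Lemma 2.3** (Orbits approach the core). *The closure of every orbit in $K$ meets $K_0$.*

*Proof.* Let $z\in K\setminus K_0$ and $r<1$. By (2.2), $|\psi_n^{-1}(z)|>r$ for large $n$. The Cauchy–Schwarz inequality gives
$$\int_0^{2\pi}\Big(\int_r^1|\psi_n'(te^{i\theta})|\,dt\Big)^2d\theta\le A(\Omega_n)\log\frac1r.$$
Choosing a suitable $\theta$, we see that the horizontal circle through $z$ passes within $O(\sqrt{\log(1/r)})+o(1)$ of $K_0$. By (a) and (b), so does the orbit. Let $n\to\infty$ and then $r\to1$. ∎

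### 2.3. Proofs of the main results

*Proof of Theorem 2.2.* We may assume that $B$ has radius $3\delta\le\operatorname{dist}(z,K_0)$. Put $S=S^f(z)$, and suppose that
$$A((S\cap B)_\varepsilon)\lesssim\log^{-1-\eta}(1/\varepsilon).$$

By Lemma 2.3, there is $z'\in\overline S\cap K_0$. Follow the vertical line from $z$ to the height $y(z')$. If $z'=0$, it ends at $0$. Otherwise, by (a) and (b), it ends within $o(1)$ of the orbit of $z'$, which lies in $K_0$. In both cases it reaches distance $\delta$ from $z$. Let $\gamma$ be its initial segment up to that moment. By (2.2), its heights are less than $Q$.

By (2.1), we can fix $\kappa>0$, independent of $n$, so that $\Psi(\gamma^\kappa)$ lies within $2\delta$ of $z$. Let $\gamma_k$ be the part of $\gamma$ where $2^k\le\log y\le2^{k+1}$, and let $l_k$ be the length of its image. For large $k$, Lemma 2.1 and (2.1) give
$$\Psi(\gamma_k^\kappa)\subset(S\cap B)_{\varepsilon},\qquad\varepsilon\simeq\exp(-2^k).$$
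By Lemma 2.2, $l_k^2\lesssim2^k\,2^{-k(1+\eta)}$. Hence $\sum_{k\ge k_0}l_k<\delta/2$ for some $k_0$ independent of $n$. The rest of $\gamma$ has bounded flat length, so its image has length $o(1)$ by (a). But $\Psi(\gamma)$ has length at least $\delta$, a contradiction.

Applying the estimate at every point of $\overline S\setminus K_0$, we see that all nonempty relatively open subsets of this set have upper box dimension $2$. This gives the packing dimension. ∎

*Proof of Theorem 2.1.* Points of hedgehogs satisfy the hypothesis by Lemma 2.3. Put $S=S^f(z)$.

*Step 1. For every hedgehog $K\subset\overline U$, the set $\overline S$ contains an orbit in $K\setminus\{0\}$.*

We may assume $z\notin K$, so $z\notin\Omega_n$ for large $n$. The orbit reaches arbitrarily large heights. Following it backwards, using (b) and the injectivity of $f$, we find an orbit point with height in $[C,2C]$. The horizontal circle through this point lies within $o(1)$ of $S$.

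Fix $z_0\in K\setminus\{0\}$. This circle either surrounds $z_0$ or passes within flat distance $2C$ of it. So it contains a point of modulus at least $|z_0|-o(1)$. In the limit we obtain a point of $\overline S\cap K\setminus\{0\}$, and $\overline S$ is forward invariant.

*Step 2. Choice of scales.* Fix an integer $M\ge5$. By Step 1, we may assume that $z$ belongs to a hedgehog $K$ as small as we like. A local change of coordinate changes the areas by a bounded factor, so we may also assume
$$f(x)=\lambda x+O(x^{M+2}).$$

Take a large $n$ satisfying (1.2), and put $\delta=q^{-1/M}$. On $D_{32\delta}$, the map $f$ multiplies $|x|$ by $1+o(1/q)$. Hence $f^j$ is defined and univalent on $D_{16\delta}$ for $0\le j\le q$, and
$$|(f^j)'|\simeq1\quad\text{on }D_{8\delta}.\tag{2.3}$$
Put $F=f^q$. By (c), for a sufficiently large constant $C_1\ge C$,
$$|F(\Psi(\xi))-\Psi(\xi)|\simeq\rho(\xi)\qquad(y\ge C_1).\tag{2.4}$$

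Consider the vertical ray above $z$, starting at height $\max(y(z),C_1)$. Its image starts within $o(1)$ of $z$ and ends at $0$. By (2.2), its initial height is less than $Q$. Since $0\in\overline S$, Lemma 2.1 applies at all heights of this ray. For $0<t\le3\delta$, let $y[t]$ be the largest height on the ray at which $|\Psi|=t$.

We claim that
$$y[t]\ge Q/q^2\quad\Longrightarrow\quad A(S_\varepsilon)\gtrsim\frac{t^2}{\log^2q}\quad\text{for some }\varepsilon\simeq q^2/Q.\tag{2.5}$$
Put $y_*=\min(y[t],Q)$. The image of the ray above $y_*$ has length at least $t$. By (2.1), this length is at most a constant times $\log q\cdot\max_{y_*\le y\le Q}y\rho$. So $y\rho\gtrsim t/\log q$ at some point with $y_*\le y\le Q$. The square of side $y/4$ standing on this point has an image of area $\gtrsim t^2/\log^2q$. On this square $\rho\lesssim q^2/Q$. Lemma 2.1 proves (2.5).

Note that $\log(1/\varepsilon)\simeq\log Q\ge\sqrt q$ in (2.5).

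*Step 3. The general estimate.* Put $Y=y[2\delta]$. If $Y\ge Q/q^2$, then (2.5) gives
$$A(S_\varepsilon)\log(1/\varepsilon)\gtrsim q^{1/2-2/M}/\log^2q.\tag{2.6}$$

Suppose now that $Y<Q/q^2$. The image of the ray above $Y$ joins $\partial D_{2\delta}$ to $0$ inside $\overline D_{2\delta}$. On it, $|F-\mathrm{id}|\lesssim\delta/Y$, by (2.1) and (2.4). On $D_{8\delta}$ we have $|F-\mathrm{id}|\lesssim\delta$. In $D_{8\delta}$, the harmonic measure of such a continuum, seen from $D_{4\delta}$, is at least an absolute constant $\theta>0$. The two-constants theorem gives
$$|F-\mathrm{id}|\lesssim\delta Y^{-\theta}\quad\text{on }D_{4\delta}.\tag{2.7}$$

Let $\gamma$ be the part of the ray between the heights $y[3\delta]$ and $Y$. By (2.1), for a small fixed $\kappa$ the set $R=\Psi(\gamma^\kappa)$ lies in $D_{4\delta}$. Lemma 2.2 gives
$$A(R)\gtrsim\delta^2/\log Y.$$
By Lemma 2.1, (2.4) and (2.7), each point of $R$ is within $O(\delta Y^{-\theta})$ of $S$. This is less than $\delta$ if $C_1$ is large. By (2.3), the sets $f^j(R)$, $0\le j<q$, have areas comparable to $A(R)$, and they all lie in $S_\varepsilon$ for some $\varepsilon\simeq\delta Y^{-\theta}$.

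These sets are disjoint. Indeed, by (c), the real parts of their flat coordinates are within $Q/q^2+O(\log Q)=o(Q/q)$ of $\operatorname{Re}\gamma+Qj\alpha$, modulo $Q$. By (1.1), these centers are at least $Q/(2q)$ apart. Since $\log(1/\varepsilon)\ge\theta\log Y$, we obtain
$$A(S_\varepsilon)\log(1/\varepsilon)\gtrsim q\delta^2=q^{1-2/M}.\tag{2.8}$$
In both (2.6) and (2.8), $\varepsilon\to0$ and the right-hand side tends to infinity.

*Step 4. Germs without small cycles.* For large $n$, the function $(F(x)-x)/x$ has no zeros in $D_{8\delta}$, and it is uniformly bounded there. For a suitable constant $C_2$,
$$u(x)=\log\frac{C_2|x|}{|F(x)-x|}=\operatorname{Re}\sum_{k\ge0}c_k(x/\delta)^k$$
is positive and harmonic. By (1.1), $u(0)=\log Q+O(1)$. Hence $|c_k|\lesssim\log Q$ for $k\ge1$.

Since $F$ commutes with $f$, the function $u\circ f-u$ is bounded on $D_\delta$. Its coefficients of orders $1\le k\le M$ are $c_k(\lambda^k-1)$, so these $c_k$ are bounded. Put $t=\delta(\log Q)^{-1/M}$. Then $u=\log Q+O(1)$ on $D_{2t}$.

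By (2.4), $\rho\lesssim t/Q$ on the ray between the heights $y[2t]$ and $y[t]$. The image of this segment has length at least $t$, so $y[t]\gtrsim Q$. Since $q\le\log^2Q$, (2.5) gives
$$A(S_\varepsilon)\gtrsim\log^{-7/M}(1/\varepsilon)$$
along a sequence $\varepsilon\to0$. As $M$ is arbitrary, the proof is complete. ∎

### 2.4. Proof of the auxiliary statement

We prove Proposition 2.1. Step 1 is the Denjoy–Yoccoz lemma [Y2, PM2], in the small-height form used in [PM3].

*Step 1. Quasi-invariant curves.* Put $E(\zeta)=h(e^{-2\pi i\zeta})$, with $h$ as in Subsection 1.3. Let $g$ be the lifted circle map, so that $f\circ E=E\circ g$. Let $I(x)$ be the short arc of $\mathbb R/\mathbb Z$ between $x$ and $g^q(x)$, and $\ell(x)$ its length.

We use the following facts from Denjoy's theory [MS, Chapter I].

- We have $\max\ell\to0$, $Dg^q\simeq1$, and $x\in I(g^Q(x))$.
- The arcs $I(g^j(x))$ have disjoint interiors for $Q$ consecutive values of $j$. They cover the circle for $2Q$ consecutive values.

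Consequently, $\ell$ is uniformly Lipschitz and $\ell\simeq\ell(x)$ on $I(x)$. Bounded distortion gives $Dg^j(x)\simeq\ell(g^j(x))/\ell(x)$ for $|j|\le2Q$. In the coordinate $s=\int dx/\ell$, each $I(x)$ has length $\simeq1$ and the circle has length $\simeq Q$.

Write $\zeta=x+i\tau\ell(x)$. For bounded $\tau$, the coordinates $(s,\tau)$ are uniformly bi-Lipschitz for the conformal metric $|d\zeta|/\ell(x)$. With $x_j=g^j(x)$ and $\zeta_j=g^j(\zeta)$, we have
$$\zeta_{j+1}-x_{j+1}=(\zeta_j-x_j)\,Dg(x_j)\exp O(|\zeta_j-x_j|),$$
and similarly for $g^{-1}$. Since $\sum_{|j|\le2Q}\ell(x_j)\le5$, induction gives, for a small fixed $t_0$,
$$\zeta_j=x_j+i\tau\ell(x)Dg^j(x)e^{O(\tau)}\qquad(0<\tau\le t_0,\ |j|\le2Q).$$
Thus, for a constant $\Lambda>1$, the point $\zeta_j$ has coordinates
$$(s(x_j)+O(1),\ \tau_j),\qquad\tau/\Lambda\le\tau_j\le\Lambda\tau.\tag{2.9}$$

Put $\Omega^t=K\cup E(\{0<\tau<t\})$. It is a Jordan domain, with boundary $\Gamma^t=E(\{\tau=t\})$. For $t\le t_0$ and $|j|\le2Q$, the map $f^j$ is univalent near $\overline{\Omega^t}$ and sends $\Omega^t$ into $\Omega^{\Lambda t}$. We take $\Omega_n=\Omega^{t_0}$. These domains shrink to $K$.

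*Step 2. The Green function.* Let $G^t$ be the Green function of $\Omega^t$ with pole at $0$. In this step, constants may depend on $t$.

The coordinates $(s,\tau)$ show that the ring between $\Gamma^{t/2}$ and $\Gamma^t$ has modulus $\simeq1/Q$. The ring $\{0<G^t<\mu\}$ has modulus $\mu/2\pi$. It is contained in the first ring if $\mu=\min_{\Gamma^{t/2}}G^t$, and contains it if $\mu=\max_{\Gamma^{t/2}}G^t$. Therefore
$$\min_{\Gamma^{t/2}}G^t\lesssim1/Q\lesssim\max_{\Gamma^{t/2}}G^t.\tag{2.10}$$

By Schwarz's lemma, $G^t(z)\le G^{\Lambda t}(f^j(z))$ for $t\le t_0$. Let $z\in\Gamma^{t/2}$ and $0\le j<2Q$. By (2.9), the $s$-coordinates of the points $f^j(z)$ are $O(1)$-dense, and their $\tau$-coordinates lie in $[t/(2\Lambda),\Lambda t/2]$. Harnack's inequality gives
$$\max_{\Gamma^{t/2}}G^t\lesssim\min_{\Gamma^{\Lambda t/2}}G^{\Lambda t}.\tag{2.11}$$

Apply (2.11) with $t=t_0$ and with $t=t_0/\Lambda$, and use (2.10). We obtain $G^{t_0}\simeq1/Q$ on $\Gamma^{t_0/2}$. The height is $y=QG^{t_0}/2\pi$. By Harnack's inequality again,
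$$y\simeq1\quad\text{for }\tau\text{ in any fixed compact subinterval of }(0,t_0).\tag{2.12}$$

Put $t_1=t_0/(2\Lambda)$ and $t_2=t_1/\Lambda$. By (2.12) and the maximum principle, there are constants $c,C_0>0$ such that $y\ge c$ on $\overline{\Omega^{t_1}}$ and $\{y\ge C_0\}\subset\Omega^{t_2}$.

*Step 3. Proof of (a).* The band $\{y<c\}$ lies in $\Omega_n\setminus K$, whose area tends to zero. So $\rho\to0$ uniformly at height $c/2$. By Koebe's theorem, the same holds on every compact range of positive heights. For large heights we use (2.1).

*Step 4. Proof of (b).* For $|j|\le Q$, define a holomorphic function near $\overline{\Omega^{t_1}}$ by
$$v_j=\frac Q{2\pi i}\log\frac{\psi_n^{-1}\circ f^j}{\psi_n^{-1}},$$
taking the principal value of the logarithm at $z=0$. We write $v_j(0)$ for the value at this fixed point. We have $\operatorname{Im}v_j=y\circ f^j-y$. By (2.9) and (2.12), this is bounded on $\Gamma^{t_1}$, hence on $\Omega^{t_1}$. This proves the statements about heights.

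For $j=q$ and $j=q-Q$, the map $g^j$ moves $s$ by a bounded amount. Hence each $z\in\Gamma^{t_1}$ is joined to $f^j(z)$ by a path of bounded $(s,\tau)$-length in $\{t_1/\Lambda\le\tau\le t_0/2\}$. This path has bounded hyperbolic length in $\Omega_n\setminus K$, and so also in $\Omega_n\setminus\{0\}$. By (2.12), it has bounded flat length.

Since $\Gamma^{t_1}$ is connected, $v_j-kQ$ is bounded on it for a single integer $k$. It is then bounded inside. As $|v_j(0)|\le2$, we have $k=0$. Thus
$$|v_q|+|v_{q-Q}|\lesssim1\quad\text{on }\Omega^{t_1}.\tag{2.13}$$

Let $z\in\Omega^{t_2}$ and $z_j=f^j(z)$. The permutation $j\mapsto j+q\pmod Q$ is a single cycle. Following it, we join $z_0,\dots,z_{Q-1}$ by a closed polygon in the cylinder, with sides bounded by (2.13). Its total displacement is
$$\sum_{0\le j<Q-q}v_q(z_j)+\sum_{Q-q\le j<Q}v_{q-Q}(z_j)\in Q\mathbb Z.$$
This is continuous in $z$, so it equals its value at $z=0$, which is $Q(qp_{n+1}-Qp_n)=\pm Q$. The polygon therefore goes once around the cylinder. This proves (b).

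*Step 5. Proof of (c).* Since $\operatorname{Im}v_j$ is bounded, $|dv_j/d\xi|\lesssim1/y$ for $y\ge2C_0$. The Borel–Carathéodory inequality in the variable $e^{2\pi i\xi/Q}$ gives $v_j-v_j(0)=O(1)$ for $y\ge Q$. Integrating downwards, we get $v_j=v_j(0)+O(\log Q)$.

Since $f^j$ and $f^q$ commute, for large heights
$$v_q(f^j(z))-v_q(z)=v_j(f^q(z))-v_j(z)=O(1/y).$$
By (b), the oscillation of $v_q$ on a horizontal circle is therefore $O(1/y)$. Its mean on the circle is $v_q(0)$, and $\frac12<|v_q(0)|<1$ by (1.1). This proves (c), with $C$ large enough. ∎

## 3. Optimality of the logarithmic threshold

This section proves Theorem 2.3. We describe a periodic model with a thin invariant domain, show how to insert another germ as its return map, and iterate.

Let $\mathcal B(\delta)$ be the set of holomorphic maps $g:D_3\to\mathbb C$ with $g(0)=0$ and $|g-\mathrm{id}|\le\delta$. It is compact for locally uniform convergence. Let $Y(g)$ be the set of points whose orbit stays in $\overline D_1$. Let $Z(g)\subset Y(g)$ consist of those whose orbit closure contains $0$. For $0<\kappa\le1$, put $J_\kappa(u)=|u|^{\kappa-1}u$.

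### 3.1. The model

For a large integer $m$, put $b=2^{-m}$, $a=(8/b)^m$, $t=1+u/b$, and
$$X(u)=\frac bm(t^{m+1}-t),\qquad\chi(w)=b\big((1-w)^{-1/m}-1\big).$$
The map $\chi$ is univalent on $D_1$, with inverse $w=1-t^{-m}$. It conjugates $\dot w=2\pi iw$ to $\dot u=2\pi iX(u)$. Let $\varphi_0$ be the time-$1/a$ map of the latter equation. On $D_6$ we have $|X|/a\lesssim(7/8)^m$. So $\varphi_0$ is univalent on $D_5$, and tends to the identity there as $m\to\infty$.

On $\chi(D_1)$ we have $|\arg t|\le\pi/(2m)$. Hence
$$\chi(D_1)\subset D_{4b}\cup\{|\arg u|\lesssim1/m\}.\tag{3.1}$$
Define the star $T=\chi(\{w\in D_1:w^a\in[0,1)\})\cap\overline D_2$.

**Lemma 3.1** (Size of the star). *There is a constant $C(\kappa)$, independent of $m$, such that*
$$\varepsilon^2N(J_\kappa T,\varepsilon)\le\frac{C(\kappa)}{\log(1/\varepsilon)}\quad(0<\varepsilon<\tfrac12),\qquad N(J_\kappa T,1/m)\le C(\kappa)m.$$

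*Proof.* Let $4b\le r\le2$. By (3.1),
$$\varepsilon^2N(J_\kappa(T\cap\overline D_r),\varepsilon)\lesssim r^{2\kappa}/m+b^{2\kappa}+\varepsilon.\tag{3.2}$$
Taking $r=2$ gives the second assertion.

On $T\setminus D_r$ we have $(b/3)^m\le|1-w|\le(2b/r)^m$. The lower bound implies $|\chi'(w)|\le(3/b)^m$. The upper bound leaves only $O((16/r)^m)$ of the $a$ radii. Each of them contributes at most two arcs, of length $O((6/r)^m)$. Outside $D_r$, the map $J_\kappa$ is $O(1/r)$-Lipschitz. Thus
$$N(J_\kappa(T\setminus D_r),\varepsilon)\lesssim(10/r)^{3m}/\varepsilon.\tag{3.3}$$

We also have
$$N(J_\kappa T,\varepsilon)\lesssim a^3/\varepsilon.\tag{3.4}$$
Indeed, by Koebe's theorem, the part $|w|\le\frac12$ of each radius has an image of bounded length under $J_\kappa\circ\chi$. On the rest we have $|\chi|\gtrsim b/m\ge1/a$, and $|\chi'|\le a$ wherever $|1-w|\ge(b/3)^m$.

Put $L=\log(1/\varepsilon)$. If $L\ge6\log a$, use (3.4). Otherwise $L\lesssim m^2$, so $b^{2\kappa}\lesssim1/L$. If $L\le10m$, use (3.2) with $r=2$. In the remaining range, take $r=\max(4b,10e^{-L/(6m)})$. Then (3.2) and (3.3) give
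$$\varepsilon^2N(J_\kappa T,\varepsilon)\lesssim\frac1me^{-\kappa L/(3m)}+b^{2\kappa}+\sqrt\varepsilon\lesssim\frac1L.\qquad∎$$

### 3.2. Inserting a return map

**Lemma 3.2** (Surgery). *Fix a large $m$. For small $\delta>0$ there is a continuous operator $g\mapsto\mathcal Sg$, from $\mathcal B(\delta)$ to holomorphic maps on $D_3$ fixing $0$. It satisfies $\mathcal S(\mathrm{id})=\varphi_0$, and $\mathcal Sg\to\varphi_0$ uniformly as $\delta\to0$. For each $g$ there is a map $\pi_g$ from a punctured neighborhood $V_g$ of $0$ into $D_1$, whose image contains $\{0<|v|<e^{-20\pi}\}$. The following properties hold.*

*(i) $\pi_g(V_g\cap Y(\mathcal Sg))\subset Y(g)$, and $Z(\mathcal Sg)\setminus\{0\}\subset\pi_g^{-1}(Z(g))$.*

*(ii) Put $\kappa'=\kappa/(2a)$. With a constant $C$ depending only on $m$ and $\kappa$, for all $E\subset\overline D_1$ and $u\in V_g$,*
$$N(J_\kappa\pi_g^{-1}E,\varepsilon)\le CN(J_{\kappa'}E,\varepsilon),\qquad|u|^\kappa\le C|\pi_g(u)|^{\kappa'}.$$

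*(iii) The set $Z(\mathcal Sg)$ lies within $C_*/m$ of $[0,1]$, with $C_*$ absolute, and $Y(\mathcal Sg)$ omits a point of $D_{2b}$. Given $\eta>0$, if $\delta$ is small enough and $Z(g)$ lies within $\delta$ of $[0,1]$, then $Z(\mathcal Sg)$ lies within $\eta$ of $T$.*

*(iv) If the germ of $g$ has finite order and rotation number $p/q$ close to $0$, then the germ of $\mathcal Sg$ has finite order and rotation number $1/(a-p/q)$.*

*Proof.* Choose $r\in(0,1)$ with $\chi(r)=4$. For $\operatorname{Im}\xi>0$, put $\sigma(\xi)=\chi(re^{2\pi i\xi/a})$. The Taylor coefficients of $\chi$ are positive, so $|\sigma|\le4$. We have $\varphi_0(\sigma(\xi))=\sigma(\xi+1)$. Since $\sigma(0)=4$ and $\sigma'=2\pi iX(\sigma)/a$ is uniformly small,
$$|\sigma(\xi)|>3.9\quad\text{if }|\operatorname{Re}\xi|\le5,\ \operatorname{Im}\xi\le20.\tag{3.5}$$

Let $G$ be the lift of $g$ under $v=e^{2\pi i\xi}$ that is close to the identity. Using a cutoff in $\operatorname{Im}\xi$, modify it below height $2$ so that it is the identity below height $1$. It still commutes with $\xi\mapsto\xi+1$. Fix a smooth function $\beta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
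$$\Theta(\xi)=\xi+\beta(\operatorname{Re}\xi)(G(\xi)-\xi),\qquad P(\xi)=\Theta^{-1}(\Theta(\xi)+1).$$
The map $\Theta$ is a diffeomorphism of the upper half-plane, $O(\delta)$-close to the identity in $C^1$. We have $P(\xi)=\xi+1$ for $|\operatorname{Re}\xi|\ge1$.

Transport $P-1$ from the strip $|\operatorname{Re}\xi|\le1$ by $\sigma$, and extend it by the identity. This gives a quasiconformal homeomorphism $\tau$ of $\mathbb C$. Put $\tilde\varphi=\varphi_0\circ\tau$. Transport also the Beltrami coefficient of $\Theta$ from the strip $0\le\operatorname{Re}\xi\le1$, and extend it by zero to a coefficient $\mu$.

Above height $2$, the map $\Theta$ is conformal outside this strip. By (3.5) and the identity $\Theta\circ P=\Theta+1$, the map $\tilde\varphi$ preserves $\mu$ on $D_{3.8}$. Let $W$ be the quasiconformal map of $\mathbb C$ with coefficient $\mu$ that fixes $0$ and $1$. Define
$$\mathcal Sg=W\circ\tilde\varphi\circ W^{-1}.$$
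The map $W$ depends continuously on $g$, and tends to the identity as $\delta\to0$ [A]. Hence $\mathcal Sg$ is holomorphic on $D_3$, and has the stated continuity properties. We may assume that $W$ is $2$-quasiconformal and that $W^{-1}(\overline D_1)\subset D_{3/2}$.

On $V=\sigma(\{\operatorname{Im}\xi>10\})$, define
$$\Pi(\sigma(\xi))=e^{2\pi i\Theta(\xi)},\qquad-a/2\le\operatorname{Re}\xi<a/2.$$
Put $V_g=W(V)$ and $\pi_g=\Pi\circ W^{-1}$.

(i) The map $\tilde\varphi$ changes heights only in the strip $|\operatorname{Re}\xi|\le1$. By (3.5), a point $u\in D_2$ belongs to $V$ if and only if $\tilde\varphi(u)$ does. So an orbit in $D_2\setminus\{0\}$ that accumulates at $0$ lies entirely in $V$.

In the coordinate $\zeta=\Theta(\xi)$, a step of the orbit is
$$\zeta\mapsto\zeta+1,\quad\text{or}\quad\zeta\mapsto G(\zeta)+1-a\ \text{ when it crosses }\operatorname{Re}\xi=a/2.\tag{3.6}$$
An orbit in $V$ makes infinitely many crossings. Its image under $\Pi$ is therefore an orbit of $g$ in $D_1$. This proves (i).

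(ii) The map $H=W\circ\sigma\circ\Theta^{-1}$ is holomorphic and has no zeros on $\{|\operatorname{Re}\zeta|<a/2+3,\ \operatorname{Im}\zeta>3\}$. By Schwarz's lemma and the bound $|W(u)|\lesssim|u|^{1/2}$, we have $|H(\zeta)|\lesssim e^{-\pi\operatorname{Im}\zeta/a}$. Cauchy's inequality for $H^\kappa$ gives
$$|H|^{\kappa-1}|H'|\lesssim e^{-2\pi\kappa'\operatorname{Im}\zeta}\qquad(|\operatorname{Re}\zeta|\le a/2+1,\ \operatorname{Im}\zeta>9).$$
Cut this half-strip into half-strips of width $\frac12$. The coordinate $J_{\kappa'}(e^{2\pi i\zeta})$ maps each of them onto a half-disc. In this coordinate $J_\kappa\circ H$ is Lipschitz, uniformly in $g$, and tends to $0$ at the origin. These finitely many maps contain all inverse branches of $\pi_g$. This proves (ii).

(iii) The first assertion follows from $Z(\mathcal Sg)\subset W(\chi(D_1))\cap\overline D_1$ and (3.1).

The point $\sigma(a/2+5i)$ has modulus less than $b$. Its $\tilde\varphi$-orbit moves horizontally until, by (3.5), it leaves $D_2$. This gives the second assertion.

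If $\Pi(\sigma(\xi))$ is close to $[0,1]$, then either $\operatorname{Im}\xi$ is large or $\operatorname{Re}\xi$ is close to an integer. In both cases a point $\sigma(\xi)\in D_{3/2}$ is close to $T$. With (i), this gives the third assertion.

(iv) At large heights $G^q=\mathrm{id}+p$. By (3.6), after $n$ steps and $j$ crossings the point $\zeta$ becomes $G^j(\zeta)+n-ja$. A point in the middle of the strip therefore returns to itself after $qa-p$ steps and $q$ turns around the cylinder. By analytic continuation, $\mathcal Sg$ has finite order near $0$. Its rotation number is $q/(qa-p)$. ∎

### 3.3. Proof of Theorem 2.3

We choose integers $m_k\to\infty$ and numbers $\delta_k>0$. The corresponding objects are denoted by $a_k,b_k,T_k$ and $\mathcal S_k$, with $\mathcal S_k$ defined on $\mathcal B(\delta_k)$. Fix $\delta_0$ so small that all maps in $\mathcal B(\delta_0)$, and their inverses, are univalent near $\overline D_1$.

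Suppose that $m_1,\dots,m_{k-1}$ have been chosen. By (i) and (ii), there are positive numbers $\kappa_k,C_k,r_k$, depending only on these integers, with the following properties. Whenever $\varphi_i=\mathcal S_i\varphi_{i+1}$ for $1\le i<k$,
$$N(Z(\varphi_1),\varepsilon)\le C_kN(J_{\kappa_k}Z(\varphi_k),\varepsilon).\tag{3.7}$$
Moreover, if $Y(\varphi_k)$ omits a point of $D_{r_k}$, then $Y(\varphi_1)$ omits a point of $D_{1/k}$.

We make three choices, in this order.

1. Choose $0<\varepsilon_k<\frac12$ so that $\omega\ge9\pi C_kC(\kappa_k)$ on $(0,\varepsilon_k]$. For $k\ge2$, require also $\varepsilon_k<\min(\varepsilon_{k-1},1/m_{k-1})$.
2. For $k\ge2$, choose $\delta_{k-1}$ so that $\mathcal S_{k-1}\mathcal B(\delta_{k-1})\subset\mathcal B(\delta_{k-2})$. Require also that (iii) holds for $\mathcal S_{k-1}$, with $\eta$ so small that $J_{\kappa_{k-1}}$ maps $\eta$-close points to $\varepsilon_k$-close points.
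3. Choose $m_k$ so large that its model map belongs to $\mathcal B(\delta_{k-1}/2)$, and
$$C_*/m_k\le\delta_{k-1},\qquad2b_k<r_k,\qquad C_kC(\kappa_k)\le\log m_k.$$

The maps $\mathcal S_k\cdots\mathcal S_n(\mathrm{id})$ lie in $\mathcal B(\delta_{k-1})$. Along a diagonal subsequence of $n$, they converge for every $k$ to maps $\varphi_k$. By continuity, $\varphi_k=\mathcal S_k\varphi_{k+1}$. Put $f=\varphi_1$.

By (iv), $f'(0)=e^{2\pi i\alpha}$, where $\alpha$ is the infinite continued fraction $1/(a_1-1/(a_2-\cdots))$. It is irrational, since all $a_k\ge3$. By (iii) and the choice of $b_k$, the set $Y(f)$ contains no neighborhood of $0$. So $f$ is a Cremer germ. By Lemma 2.3, every hedgehog $K\subset\overline D_1$ lies in $Z(f)$.

By (iii), $Z(\varphi_{k+1})$ lies within $\delta_k$ of $[0,1]$. Hence $J_{\kappa_k}Z(\varphi_k)$ lies within $\varepsilon_{k+1}$ of $J_{\kappa_k}T_k$. By (3.7),
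$$N(K,2\varepsilon)\le C_kN(J_{\kappa_k}T_k,\varepsilon)\qquad(\varepsilon\ge\varepsilon_{k+1}).$$
For $\varepsilon_{k+1}\le\varepsilon\le\varepsilon_k$, Lemma 3.1 now gives
$$A(K_\varepsilon)\le9\pi\varepsilon^2N(K,2\varepsilon)\le\frac{\omega(\varepsilon)}{\log(1/\varepsilon)}.$$
It also gives $N(K,2/m_k)\le m_k\log m_k$. Since $K$ is a continuum, its lower box dimension is $1$. ∎

## 4. Application to complex saddles in $\mathbb C^2$

### 4.1. Main result

After straightening the separatrices and dividing by a unit, a complex saddle has the form
$$z\,\partial_z-rw\,(1+B(z,w))\,\partial_w,\qquad r>0,\quad B(0,0)=0.$$
The holonomy $h$ of the $z$-axis has multiplier $e^{-2\pi ir}$. By Mattei and Moussu [MM], the saddle is orbitally linearizable if and only if $h$ is linearizable.

Suppose that $r=p/q$ in lowest terms and the saddle is not linearizable. Then
$$h^q(w)=w+cw^{kq+1}+\cdots,\qquad c\ne0,$$
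and the $p$-th iterate of the other holonomy has multiplicity $kp+1$ [IY, Section 22].

We consider leaves of the foliation restricted to a sufficiently small closed bidisc $\{|z|,|w|\le\delta\}$. A leaf is *nontrivial* if it is not contained in an axis.

**Theorem 4.1** (Dimension of leaves). *Let $L$ be a nontrivial leaf through a point sufficiently close to the origin. In the following cases $N(L,\varepsilon)\simeq\varepsilon^{-D}$, and so $\dim_BL=D$.*

| Ratio | Orbitally linearizable | $D$ |
|---|---|---|
| $r=p/q$ | yes | $2$ |
| $r=p/q$ | no | $3-\dfrac1{k\max(p,q)+1}$ |
| $r\notin\mathbb Q$ | yes | $3$ |

*If $r\notin\mathbb Q$ and the saddle is not linearizable, there are nontrivial leaves whose closure contains the origin. Each of them satisfies $\overline{\dim}_BL=\dim_P\overline L=4$.*

The first two rows are the conjecture from [R, Subsection 3.4.4], where the lower bounds for the dimension were already observed.

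### 4.2. Proof via the holonomy map

Rescale the bidisc to have radius $1$. Then $|B|\le\beta(|z|+|w|)$ on a large bidisc, with $\beta$ as small as we like. With $z=e^t$, the leaves satisfy
$$dw/dt=-rw(1+B).\tag{4.1}$$
Let $w(t,w_0)$ be the solution with value $w_0$ at $t=0$, and put $\Phi(t,w_0)=(e^t,w(t,w_0))$.

*Step 1. The trace on a transversal.* When $\operatorname{Re}t$ increases, $|w|$ decreases. This flow retracts $L$ onto $L\cap\{|z|=1\}$, which is therefore a single solution arc with imaginary time. Extend this arc by one turn at each end, and let $S$ be the set of its intersections with $\{z=1\}$.

The set $S\subset D_2$ consists of consecutive points of one orbit of $h$. It contains a point close to $0$, and all forward and backward iterates of that point for as long as they stay in $D_{1/2}$. For a small $c>0$, the map $\Phi$ shows that
$$L\text{ contains a bi-Lipschitz copy of }[0,1]^2\times(S\cap D_c).\tag{4.2}$$

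In the original coordinates, the same flow carries our transversal disc into a disc of radius $2\delta$ on a fixed transversal. For small $\delta$, we may thus assume that $D_2$ is admissible for $h$. We may also assume that it lies in the linearization domain, or in the neighborhood covered by the Leau–Fatou petals, in the respective cases.

*Step 2. Nonlinearizable irrational saddles.* By Lemma 2.3, the leaves through the nonzero points of a small hedgehog of $h$ accumulate on the $z$-axis, and hence at the origin.

Conversely, if $\overline L$ contains the origin, then $S$ accumulates at $0$. Apply Step 1 of the proof of Theorem 2.1 to $h$ or $h^{-1}$. It shows that $\overline S$ contains a nonzero orbit of an arbitrarily small hedgehog. By Theorem 2.2, (4.2) and Baire's theorem, $\dim_P\overline L=4$. Hence $\overline{\dim}_BL=4$.

*Step 3. Covering the leaf near the origin.* Put
$$L_\rho=L\cap\{\rho/2<|z|\le\rho,\ |w|\le|z|\}.$$
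Starting from a point of $L_\rho$, with $|\operatorname{Im}t|\le\pi$, move horizontally to $\operatorname{Re}t=0$ and then vertically to $t=0$. Along this path $|w|\lesssim|z|$, so $\int|B|\,|dt|$ is bounded. By (4.1), the endpoint $w_0\in S$ satisfies $|w_0|<C_0\rho^{1+r}$.

Conversely, let $|w_0|\le2C_0\rho^{1+r}$. For small $\beta$, the same estimate shows that the solution exists on $\{\log\rho-2\le\operatorname{Re}t\le1,\ |\operatorname{Im}t|\le4\}$, with $|w|\lesssim|w_0e^{-rt}|$. By Cauchy's inequalities,
$$|\partial_t\Phi|\lesssim\rho,\qquad|\partial_{w_0}\Phi|\lesssim\rho^{-r}$$
for $\rho/2\le|e^t|\le\rho$, $|\operatorname{Im}t|\le\pi$ and $|w_0|\le C_0\rho^{1+r}$. Therefore, for $\rho\ge\varepsilon$,
$$N(L_\rho,\varepsilon)\lesssim(\rho/\varepsilon)^2\,N(S\cap D_{C_0\rho^{1+r}},\ \varepsilon\rho^r).\tag{4.3}$$

Suppose that, for some $s,d\in[0,1]$ with $(1-s)rd<2$,
$$N(S\cap D_R,\epsilon)\lesssim1+(R/\epsilon)^s\epsilon^{-(1-s)d}\qquad(R>0,\ 0<\epsilon<1).\tag{4.4}$$
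Then (4.3) gives
$$N(L_\rho,\varepsilon)\lesssim\rho^2\varepsilon^{-2}+\rho^{2+s-(1-s)rd}\,\varepsilon^{-2-s-(1-s)d}.$$
The sum over dyadic $\rho$ converges, and the part $|w|\le|z|\le\varepsilon$ needs only boundedly many balls. Hence
$$N(L\cap\{|w|\le|z|\},\varepsilon)\lesssim\varepsilon^{-2-s-(1-s)d}.\tag{4.5}$$
Exchanging $z$ and $w$ treats the rest of $L$.

*Step 4. The three cases of the table.* If $h$ is linearizable and $r$ is rational, then $S$ is finite. Take $s=d=0$. If $h$ is linearizable and $r$ is irrational, then $S$ is dense in a small analytic circle. Take $s=1$. In both cases, (4.2) and (4.5) give the result.

In the parabolic case, put $d=kq/(kq+1)$. By the Leau–Fatou theorem [Mi, Section 10], $S$ consists of one or two half-orbits converging to $0$. Along each of them,
$$|w_n|\simeq n^{-1/(kq)},\qquad|w_{n+q}-w_n|\simeq n^{-1-1/(kq)}.$$
It follows that $N(S,\epsilon)\simeq\epsilon^{-d}$; see also [R, Section 3.3]. Applying (4.2) to both transversals gives the lower bound.

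Summing the distances between consecutive points of each $h^q$-orbit also gives $N(S\cap D_R,\epsilon)\lesssim1+R/\epsilon$. So (4.4) holds for every $s\in[0,1]$.

If $p\le q$, take $s=0$. Then $rd<1$, and the exponent in (4.5) is $2+d=D$. If $p>q$, take $1-s=(kq+1)/(kp+1)$. Then
$$(1-s)rd=\frac{kp}{kp+1}<1,\qquad2+s+(1-s)d=3-\frac1{kp+1}=D.$$
The value $D$ is symmetric in $p$ and $q$, so the part $|z|\le|w|$ satisfies the same bound. ∎

## 5. Conclusions and perspectives

Together with [R], Theorem 2.1 completes the list of dimensions for germs of holomorphic diffeomorphisms. A nonconstant orbit that stays in a sufficiently small neighborhood of the fixed point and accumulates at it has upper box dimension $0$, $k/(k+1)$ or $2$. These values correspond to hyperbolic, parabolic and Cremer germs. No value in $[1,2)$ occurs.

Two questions remain. We do not know whether the local estimate of Theorem 2.2 holds with $\eta=0$. Also, the rotation numbers in Theorem 2.3 are extremely well approximated by rationals. It would be of interest to find the optimal threshold for each fixed non-Brjuno rotation number.
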